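\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Self}{\mathrm{Self}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{The cardinalities in which a single term is universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a set. A term is universal on $\Omega$ if its operation symbols can be interpreted so as to make it compute any prescribed operation. We determine the classes of cardinalities in which one term can be universal: they are precisely the $\Pi^1_2$ classes containing $1$. On infinite sets two variables and one binary symbol suffice, and universality of such terms on a countably infinite set is $\Pi^1_2$-complete. In contrast, we give a decidable description of the semigroup words that represent all injective, or all surjective, endomaps of a countably infinite set.
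\end{abstract}

\section{Introduction}

Let $\Omega$ be a nonempty set, and let $t$ be a term, built from operation symbols of positive arity, whose variables are $x_1,\dots,x_n$. We say that $t$ \emph{represents} an operation $f:\Omega^n\to\Omega$ if $t$ computes $f$ under some interpretation of its symbols as operations on $\Omega$. It is \emph{universal} on $\Omega$ if it represents every such $f$. The \emph{spectrum} of $t$ is the class of cardinalities of the nonempty sets on which it is universal.

The analogous notion for group words and permutations is completely understood. Ore~\cite{Ore} proved in 1951 that each permutation of an infinite set is a commutator, and Lyndon~\cite{Lyndon} and Dougherty and Mycielski~\cite{DM} showed that any word other than a proper power can take the place of the commutator. So for groups universality is easy to recognize, and it is the same in all infinite cardinalities. The problem of universal terms, which goes back to Mycielski and Isbell~\cite{Isbell}, asks what remains of this for arbitrary maps and operations. Sufficient conditions for universality were found by Isbell and by McNulty~\cite{McNulty}. (See also \cite{HJMP} and \cite[Problem~27]{Problems}.) Taylor~\cite{Taylor} treated finite \emph{sets} of terms, whose members must represent prescribed operations simultaneously, and proved that every $\Pi^1_2$ class of cardinals containing $0$ and $1$ is the class in which some such set is universal. (His work is sometimes summarized in terms of one term, as in the introduction of~\cite{HJMP}, but this theorem is stated for sets, and we know of no earlier version of it for a single term.) With several equations, some can be spent on constraining the symbols that occur in the others. With one equation there is no evident way of doing so.

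In this paper we show that one term is nevertheless enough (Theorem~\ref{main}). The spectra of single terms are exactly the $\Pi^1_2$ classes containing $1$, finite cardinals included. On infinite sets the term can be taken to have two variables and one binary symbol. It follows that universality of such a term on $\N$ is $\Pi^1_2$-complete. It also follows that among infinite sets some such terms are universal only on the countable ones, and others only on the uncountable ones.

Our starting point is the fact, on which Mesyan's classification~\cite{Mesyan} of the normal monoids of injective maps is built, that the numbers of points omitted by injective maps add under composition. This count severely restricts the ways in which a word can represent a map that is nearly a permutation. For injective maps and for surjective maps we show that it is the only restriction (Theorem~\ref{words}). We then exhibit a word in which the count constrains individual letters. When the letters depend on a second variable, each value of that variable supplies a separate test, and together the tests can enforce any finite set of identities. The second variable is essential to this argument. We do not settle whether universality of semigroup words, for all endomaps at once, is decidable.

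\section{Maps that are nearly permutations}

The monoid of all endomaps of $\Omega$ will be denoted by $\Self(\Omega)$. Its elements act on the right, while operation symbols are written in the usual way. We take $0\in\N$ and assume the axiom of choice.

\begin{definition}
Let $\Omega$ be infinite. A map $f\in\Self(\Omega)$ is a \emph{near-bijection} if it takes some cofinite set $\Gamma$ bijectively onto a cofinite set. Its \emph{index} is then
$$\ind(f)=|\Omega\setminus(\Gamma)f|-|\Omega\setminus\Gamma|.$$
\end{definition}

These notions are standard. The index does not depend on $\Gamma$, since removing a point from $\Gamma$ increases both terms by one. By shrinking $\Gamma$ one sees that a product of near-bijections is a near-bijection, and that $\ind(fg)=\ind(f)+\ind(g)$. An injective near-bijection $f$ has index $|\Omega\setminus(\Omega)f|\geq0$ (compare \cite[Lemma~5]{Mesyan}), and a surjective one has index at most $0$.

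\begin{lemma}\label{overlap}
Let $p,q,r\in\Self(\Omega)$. If $pq$ and $qr$ are permutations, then so are $p$, $q$, and $r$. If $\,\Omega$ is infinite, the same holds for near-bijections.
\end{lemma}

\begin{proof}
In the first case $q$ is surjective and injective, and the claim follows. In the second case $q$ has cofinite image and is injective on a cofinite set, so it is a near-bijection. Choose a near-bijection $q'$ such that $qq'$ and $q'q$ fix all but finitely many points. Then $r$ agrees with $q'(qr)$ off a finite set. Also $p$ has finite fibers, because $pq$ does, and so $p$ agrees with $(pq)q'$ off a finite set.
\end{proof}

\begin{definition}
Let $K\subseteq\Omega$ have two elements. A map $f\in\Self(\Omega)$ \emph{folds} $K$ if $K$ is its only fiber with more than one element and, in case $\Omega$ is infinite, $f$ is surjective. Such a map is called a \emph{fold}.
\end{definition}

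A fold of an infinite set has index $-1$. A fold of a finite set omits exactly one point.

\section{Words representing all injective maps}\label{word.sect}

In this section $\Omega$ is countably infinite and $w$ is a nonempty semigroup word, that is, a term in unary symbols. The later sections do not depend on this one.

We first break $w$ into pieces, by the procedure that Adjan~\cite{Adjan} used for monoids with a relation $w=1$. (A similar closure appears in~\cite{HJMP}.) Start with $\Delta=\{w\}$. As long as $\Delta$ contains words $pq$ and $qr$, possibly equal, with $q$ and $pr$ nonempty, replace them by the nonempty words among $p,q,r$. The longer of the two words disappears and only shorter ones are added, so the process stops. At that point
\begin{equation}\label{no.overlap}
\text{if a nonempty suffix of $u\in\Delta$ is a prefix of $v\in\Delta$, it equals both $u$ and $v$.}
\end{equation}
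We call the members of $\Delta$ \emph{pieces}, and write $w=u_1\cdots u_L$ with $u_i\in\Delta$. By Lemma~\ref{overlap}, if an interpretation of the letters makes $w$ a near-bijection, then it makes each piece a near-bijection.

The next lemma allows us to treat the pieces as independent letters.

\begin{lemma}\label{realize}
Let $g_u\in\Self(\Omega)$ for $u\in\Delta$. Suppose that there is an infinite set $\Gamma\subseteq\Omega$ such that the points $(\gamma)g_{v_1}\cdots g_{v_n}$ are distinct for distinct tuples $(\gamma,v_1,\dots,v_n)$, where $\gamma\in\Gamma$, $v_i\in\Delta$, and $0\leq n\leq|w|$. Then the letters can be interpreted so that each $u\in\Delta$ has the value $g_u$.
\end{lemma}

\begin{proof}
By~\eqref{no.overlap}, two occurrences of pieces in a word are nested or disjoint. Form $\hat u$ from $u\in\Delta$ by replacing each maximal proper occurrence of a piece $v$ with a new symbol $[v]$. Again by~\eqref{no.overlap}, $\hat u$ begins and ends with letters. For the letters $x$ choose injections $\iota_x:\Omega\to\Gamma$ with disjoint images. If $\sigma$ is a prefix of some $\hat u$, let $\bar\sigma$ be the map obtained by reading $x$ as $\iota_x$ and $[v]$ as $g_v$.

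Suppose that $(\alpha)\bar\sigma=(\beta)\bar\tau$ for two such prefixes. If both are nonempty, the hypothesis shows that they have the same last letter, followed by the same new symbols, and that these can be canceled. By induction, one of $\sigma,\tau$ is a suffix of the other, and $\alpha=\beta$ if $\sigma=\tau$.

Suppose in addition that $x$ is a letter, $\sigma x$ is a prefix of $\hat u$, and $\tau x=\hat v$. Then $\hat v$ is not a proper suffix of $\sigma x$, since all letters in a proper occurrence of $v$ in $u$ have been replaced. So $\sigma x$ is a suffix of $\hat v$, and~\eqref{no.overlap} gives $u=v$, $\sigma=\tau$, and $\alpha=\beta$.

We may therefore define $(\delta)x=(\beta)g_v$ if $\delta=(\beta)\bar\tau$ with $\tau x=\hat v$, and $(\delta)x=(\delta)\iota_x$ for all other $\delta\in\Omega$. Assume inductively that the pieces shorter than $u$ have the desired values. By the last paragraph, when we read $\hat u$ from a point $\alpha$, the first clause of the definition applies to none of its letters except the last. So each proper prefix $\sigma$ leads to $(\alpha)\bar\sigma$, and $\hat u$ leads to $(\alpha)g_u$.
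\end{proof}

\begin{definition}
A \emph{left weighting} of $w$ is a function $\phi:\Delta\to\Z$ such that the sums $\phi_i=\phi(u_1)+\dots+\phi(u_i)$ are all nonnegative and $\phi_L=1$. A \emph{right weighting} is defined in the same way from the reversed sequence $u_L,\dots,u_1$.
\end{definition}

Given a left weighting, let $g_u$ be the partial injection $n\mapsto n+\phi(u)$ of $\N$, defined where the result is nonnegative. Then $g_{u_1}\cdots g_{u_L}$ is the successor map. We call this the \emph{standard solution}. In order to use Lemma~\ref{realize} we need a solution that is far from commutative. We view a family of partial injections as a directed graph with edges labeled by $\Delta$.

\begin{lemma}\label{ray}
If $w$ has a left weighting, then there are partial injections $g_u$ of $\,\N$ such that $g_{u_1}\cdots g_{u_L}$ is the successor map, and whose graph contains infinitely many disjoint copies of the ball of radius $|w|$ in the Cayley graph of the free group on $\Delta$.
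\end{lemma}

\begin{proof}
For a graph with vertex set $V$, consider the partial injection
$$T:(\alpha,i)\mapsto((\alpha)g_{u_{i+1}},i+1)$$
of $V\times\Z/L\Z$. For the standard solution, put $\phi_0=0$ and give $(n,i)$, where $0\leq i<L$, the time $L(n-\phi_i)+i$. Distinct pairs have distinct times, all nonnegative times occur, and $T$ adds $1$ to the time. Call the pairs of negative time \emph{idle}, and call the vertices $n\leq\max_i\phi_i$ \emph{low}. An idle pair has a low vertex and nonzero second coordinate.

We shall build an increasing sequence of finite graphs. The first is the restriction of the standard solution to an initial segment of $\N$ containing the low vertices and their neighbors. No edge will be added at a low vertex. Hence $T$ never connects an idle pair to a non-idle one, except that an idle pair may precede $(0,0)$. At each stage the non-idle pairs will fall into finite $T$-paths, with no cycles. The one starting at $(0,0)$ is the \emph{main path}.

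Let $(\alpha,i)$ be the end of the main path and $(\beta,j)$ the beginning of another path. Then $\alpha$ has no outgoing edge labeled $u_{i+1}$, and $\beta$ has no incoming edge labeled $u_j$. In particular neither is low. Join $\alpha$ to $\beta$ by a directed path of length greater than $L$, with new interior vertices, labeled $u_{i+1}u_{i+2}\cdots u_j$ (indices modulo $L$). This appends the second path to the main one. Since $\phi_L=1$, the sequence $u_1,\dots,u_L$ is not a proper power, and so it differs from each of its nontrivial cyclic shifts. Thus no other $T$-path traverses all the new edges, and no cycle is created.

Alternate such steps with adding disjoint copies of the ball, which is a tree and so contributes no cycles, in such a way that every non-idle pair is eventually put on the main path. In the union, the forward $T$-orbit of $(0,0)$ is infinite and contains all pairs $(\alpha,0)$. Hence $g_{u_1}\cdots g_{u_L}$ becomes the successor map once the vertices are renumbered.
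\end{proof}

\begin{theorem}\label{words}
The following conditions on $w$ are equivalent:
\begin{enumerate}
\item[$(${\rm i}$)$] $w$ represents every injective endomap of $\,\Omega$;
\item[$(${\rm ii}$)$] $w$ represents some injective endomap that omits exactly one point;
\item[$(${\rm iii}$)$] $w$ has a left weighting.
\end{enumerate}
Likewise, $w$ represents every surjective endomap if and only if it represents some fold, if and only if it has a right weighting. All these conditions are decidable.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then the pieces are near-bijections and the prefixes of $w$ are injective, so $\ind$ is a left weighting. If $w$ represents a fold, then its suffixes are surjective, so $-\ind$ is a right weighting.

Assume (iii), and let $f$ be injective but not surjective. Recall (see \cite[Section~2]{Mesyan}) that $\Omega$ splits into cycles under $f$. There is one \emph{forward} cycle, a copy of the successor map, for each omitted point, and $f$ permutes each of the other cycles. Define $g_u$ by Lemma~\ref{ray} on one forward cycle, by the standard solution on the other forward cycles, and as $f^{\phi(u)}$ elsewhere. These partial injections preserve the cycles, and $g_{u_1}\cdots g_{u_L}=f$. Extend them arbitrarily to endomaps, and apply Lemma~\ref{realize} with $\Gamma$ the set of centers of the balls.

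Next assume that $w$ has a right weighting, and let $f$ be surjective but not injective. Choose $h$ with $hf=1$. It is injective but not surjective. Apply the last paragraph to $h$ and the reversed sequence of pieces, and let the $g_u$ be the inverses of the resulting partial injections. Then $g_{u_1}\cdots g_{u_L}$ is the restriction of $f$ to $(\Omega)h$. For each $\alpha\notin(\Omega)h$ there is an $i$ such that $\beta=(\alpha)g_{u_1}\cdots g_{u_{i-1}}$ is defined but $(\beta)g_{u_i}$ is not. Put $(\beta)g_{u_i}=(\alpha)fh\,g_{u_1}\cdots g_{u_i}$. Different points $\alpha$ lie in different cycles of $h$, so these assignments do not conflict. The product now sends $\alpha$ to $(\alpha)fhf=(\alpha)f$, and we finish as before.

In both cases $w$ represents a near-bijection of index $\pm1$. If $w=v^n$, then $v$ is a near-bijection by Lemma~\ref{overlap}, so $n=1$. Hence $w$ also represents all permutations, by the theorem~\cite{Lyndon, DM} that every permutation of an infinite set is a value of any given group word that is not a proper power. Finally, the existence of a weighting is a problem of integer linear programming.
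\end{proof}

For instance, the pieces of $x^2y^2x$ are $x$ and $y$. The weights $1$ and $-1$ show that this word represents all injective maps. It has no right weighting, so it represents no fold.

\section{A word that tests its letters}

From now on $\Omega$ is any set with at least two elements. Let $m\geq1$, and let $a,b,g_1,\dots,g_m,h_1,\dots,h_s\in\Self(\Omega)$. Write $n_1,\dots,n_k$ for the sequence
$$bg_1a,\ \dots,\ bg_ma,\ \ ba,\ \ h_1,\ \dots,\ h_s,$$
and put
\begin{equation}\label{W}
W=a\,n_1n_2\cdots n_k\,n_k\cdots n_2n_1.
\end{equation}

\begin{lemma}\label{test}
The map $W$ has the following properties.
\begin{enumerate}
\item[$(${\rm i}$)$] Let $\zeta=(\alpha)a$. If $(\zeta)ba=\zeta$, $(\zeta)bg_i=(\zeta)b$, and $(\zeta)h_j=\zeta$ for all $i$ and $j$, then $(\alpha)W=(\alpha)a$.
\item[$(${\rm ii}$)$] If $\,\Omega$ is infinite and $W$ is a fold, or $\Omega$ is finite and $W$ is a permutation, then every $h_j$ is a permutation.
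\item[$(${\rm iii}$)$] If $W$ folds $K$ and all the $g_i$ and $h_j$ are injective, then there is a point $\beta$ such that $(\beta)g_i\in K$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the hypotheses of (i), each of $n_1,\dots,n_k$ fixes $\zeta$, which proves (i).

Write $W=ap$, where $p=n_1\cdots n_kn_k\cdots n_1$. If $p$ is a permutation or a near-bijection, then so is every $n_i$. To see this, write $p=n_1p'n_1$. Lemma~\ref{overlap} shows first that $n_1$, $n_1p'$, and $p'n_1$ have the property in question, and then that $p'$ does, so induction applies. In particular, if $p$ is a near-bijection, its index is even.

Suppose that $\Omega$ is infinite and $W$ folds $K$. Since $W$ begins and ends with $a$, the map $a$ is surjective and identifies no two points other than those of $K$. It is not a permutation, for then $p$ would have index $-1$. Hence $a$ folds $K$. As $a$ and $ap$ are surjections with the same fibers, $p$ is a permutation. So all the $n_i$ are permutations, which gives (ii). Further, the images of $b$ and of $bg_i$ meet each fiber of $a$ exactly once, so each of them omits exactly one point, and that point lies in $K$. Let $\beta$ be the point omitted by $b$. If $g_i$ is injective, then $bg_i$ omits $(\beta)g_i$, which gives (iii).

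Now suppose that $\Omega$ is finite. Then (ii) is clear. In (iii) the $g_i$ and $h_j$ are permutations and $W$ is not, so $c=ab$ is not a permutation. Since $W$ begins with
$$cg_1cg_2\cdots cg_mc,$$
the map $c$ folds $K$, and hence it omits a single point $\beta$. The image of the factor $cg_ic$ of $W$ has at least $|\Omega|-1$ elements. So $c$ is injective on $(\Omega)cg_i=\Omega\setminus\{(\beta)g_i\}$, which means that $(\beta)g_i\in K$.
\end{proof}

\section{Terms that enforce identities}\label{enforce.sect}

We shall now let the letters of $W$ depend on parameters. Fix variables $\bar y=(y_1,\dots,y_N)$ and put $y=y_1$. Let $\bar u$ be either the empty tuple or a triple of further variables, and let $\bar z=(\bar u,\bar y)$. Let $A$ and $B$ be symbols of arity $1+|\bar z|$, and let $\circ$, $*$, $\backslash$, $/$ be binary symbols. Put $e=y\circ y$. Once the symbols are interpreted and $\bar z$ is given a value, the following terms define endomaps of $\Omega$:
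\begin{gather*}
(x)a=A(x,\bar z),\qquad (x)b=B(x,\bar z),\\
(x)h_1=y\circ(y\circ x),\qquad (x)h_2=(x\circ y)\circ(e\circ y),\\
(x)h_3=y\backslash(y*x),\qquad (x)h_4=(x*y)/y,\qquad (x)h_5=x*x.
\end{gather*}
We shall use $h_1,\dots,h_s$, where $s$ is $4$ or $5$. The value $4$ is needed only to accommodate two-element sets.

Let $\Sigma$ be a finite set of identities in the variables $\bar y$. They may involve $A$ and any symbols other than $B,\circ,*,\backslash,/$. Writing $\zeta$ for the term $A(x,\bar z)$, consider also the identities
\begin{equation}\label{read}
(\zeta)ba\approx\zeta,\qquad ((\zeta)b)\circ(e*e)\approx(\zeta)b,\qquad (\zeta)h_j\approx\zeta\quad(1\leq j\leq s).
\end{equation}
For each subterm $A(\xi_0,\bar\xi)$ occurring in $\Sigma$, adjoin to $\Sigma$ the result of substituting $(\xi_0,\bar\xi)$ for $(x,\bar z)$ in~\eqref{read}. Call the enlarged set $E$. It is a finite set of identities in $\bar y$.

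Let $Q$ consist of the terms $p\circ p$ and $p\circ q$, for all identities $p\approx q$ in $E$. Let $c_1,\dots,c_m$ list the terms
$$e*e,\qquad e*r,\qquad r*e,\qquad r*r\qquad(r\in Q),$$
and put $(x)g_i=x\circ c_i$. Finally, let $t_\Sigma(x,\bar z)$ be the term $(x)W$, with $W$ as in~\eqref{W}. Note that the $c_i$ depend only on $\bar y$, and the maps $h_j$ only on $y$.

We shall say that an operation $f$ \emph{solves} $\Sigma$ if, when $A$ is interpreted as $f$, the other symbols of $\Sigma$ can be interpreted on $\Omega$ so that $\Sigma$ holds.

\begin{proposition}\label{complete}
Suppose that $s=4$ or $|\Omega|\geq3$. If $f$ solves $\Sigma$, then $t_\Sigma$ represents $f$.
\end{proposition}

\begin{proof}
Start with a model of $\Sigma$ in which $A=f$. For each value of $\bar z$ choose a map $b$ with $aba=a$. This defines $B$. Let $\circ$ be subtraction in some abelian group structure on $\Omega$. Let $*$ be a quasigroup operation, with divisions $\backslash$ and $/$, chosen as follows. If $s=4$ it is addition. If $s=5$ it is idempotent. (Idempotent quasigroups exist in every finite order except $2$, see~\cite{DK}, and for infinite $\Omega$ one can use midpoints in a rational vector space.)

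Now $e=0=0*0$, and each $h_j$ is the identity map. Hence~\eqref{read} holds, and therefore so does $E$. It follows that all the $c_i$ are $0$, so that each $g_i$ is the identity map. By Lemma~\ref{test}(i), $W=a$ for every value of $\bar z$.
\end{proof}

The converse holds for operations that have enough folds among their sections.

\begin{definition}\label{testing}
An operation $f(x,\bar z)$ on $\Omega$ is \emph{testing} in either of the following cases:
\begin{enumerate}
\item[$(${\rm a}$)$] $\bar u$ is empty, $\Omega$ is infinite, and $x\mapsto f(x,\bar z)$ is a fold for every $\bar z$;
\item[$(${\rm b}$)$] $\bar u=(u_1,u_2,u_3)$, $|\Omega|\geq3$, and $x\mapsto f(x,\bar z)$ folds $\{u_1,u_2\}$ whenever $u_1\neq u_2$, and is the identity map whenever $u_1=u_2\neq u_3$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{sound}
Let $f$ be testing, and in case {\rm(a)} let $s=5$. If $t_\Sigma$ represents $f$, then $f$ solves $\Sigma$.
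\end{proposition}

\begin{proof}
Take an interpretation under which $t_\Sigma$ computes $f$. By Lemma~\ref{test}(ii), the $h_j$ are permutations for every value of $y$. From $h_1,\dots,h_4$ we see that $\circ$ and $*$ are cancellative on both sides. In particular, the $g_i$ are always injective.

Fix a value of $\bar y$. By Lemma~\ref{test}(iii), for every set $K$ that is folded by one of the maps $x\mapsto f(x,\bar u,\bar y)$ there is a point $\beta_K$ with $\beta_K\circ c_i\in K$ for all $i$. Hence the $c_i$ take at most two values.

We claim that every $r\in Q$ has the same value as $e$. Suppose that $r\neq e$. By cancellation, each of $e*e$ and $r*r$ differs from each of $e*r$ and $r*e$. So there are elements $c\neq c'$ with
$$e*e=r*r=c,\qquad e*r=r*e=c'.$$
In case (a) this contradicts the injectivity of $h_5$. In case (b) with $|\Omega|=3$, let $\omega$ be the element other than $e$ and $r$. Both $e*\omega$ and $r*\omega$ must be the element other than $c$ and $c'$, contrary to cancellation. In case (b) with $|\Omega|\geq4$, every two-element set $K$ equals $\{\beta_K\circ c,\beta_K\circ c'\}$. By cancellation, a given point lies in at most two sets of this form. But it lies in at least three two-element sets. This proves the claim.

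Thus $p\circ p=e=p\circ q$, and so $p=q$, for every identity $p\approx q$ in $E$. Moreover, every $c_i$ equals $e*e$. These conclusions hold for all values of $\bar y$. In particular, $\Sigma$ holds, and Lemma~\ref{test}(i) shows that $f$ agrees with $A$ at each tuple $(x,\bar z)$ satisfying~\eqref{read}. By the definition of $E$, this includes every tuple at which $A$ is applied when a term of $\Sigma$ is evaluated. So, by induction on subterms, reinterpreting $A$ as $f$ does not change the values of the terms of $\Sigma$.
\end{proof}

\section{Two coding lemmas}

A \emph{$\Pi^1_2$ sentence} is a second-order sentence $\forall\bar R\,\exists\bar S\,\varphi$ without free symbols, where $\bar R$ and $\bar S$ are tuples of relation variables and $\varphi$ is first-order. Allowing variables for operations or individuals in the two blocks gives nothing new. The truth of such a sentence in a nonempty set depends only on its cardinality, and the classes of nonzero cardinals so defined are the \emph{$\Pi^1_2$ classes}.

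The first lemma is in the spirit of McKenzie~\cite{McKenzie} and Taylor~\cite{Taylor}. The use of a switching function to turn formulas into identities is a standard device.

\begin{lemma}\label{normal.form}
From a $\Pi^1_2$ sentence $\Phi$ one can compute a finite set $\Sigma_\Phi$ of identities, with a distinguished operation symbol $D$, such that for $|\Omega|\geq2$ the sentence $\Phi$ holds in $\Omega$ if and only if every interpretation of $D$ on $\Omega$ extends to a model of $\,\Sigma_\Phi$ on $\Omega$.
\end{lemma}

\begin{proof}
We may use constants, since a constant can be replaced by a unary symbol $d$ and the identity $d(x)\approx d(x')$. Write $\Phi=\forall R_1\cdots\forall R_l\,\exists\bar S\,\varphi$, where we may assume that all the $R_j$ have the same arity $n\geq4$. Let $D$ have arity $n+l+1$, with its last places numbered $0,\dots,l$. Put
$$\sigma(x_1,x_2,x_3,x_4)=D(x_1,x_2,x_3,x_4,x_4,\dots,x_4).$$
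Call an interpretation of $D$ \emph{proper} if $\sigma$ has the value $x_3$ when $x_1=x_2$, and $x_4$ otherwise. Obtain $\varphi'$ from $\varphi$ by replacing $R_j(\bar x)$ with
$$\exists v\,\exists v'\,\bigl(v\neq v'\wedge D(\bar x,v,\dots,v,v',v,\dots,v)=v\bigr),$$
where $v'$ stands in place $j$. These $l$ formulas and $\sigma$ use disjoint sets of arguments of $D$, so any relations $R_1,\dots,R_l$ are defined in this way by some proper $D$. Hence $\Phi$ holds if and only if every proper $D$ satisfies $\exists\bar S\,\varphi'$.

Replace each relation in $\bar S$ by an equation between two new operations, and add Skolem functions. This turns $\exists\bar S\,\varphi'$ into $\exists\bar F\,\forall\bar x\,\psi$, where $\bar F$ is a tuple of operation symbols and $\psi$ is built from equations by $\neg$ and $\wedge$. Define terms recursively by
\begin{gather*}
[\xi=\xi';v,v']=\sigma(\xi,\xi',v,v'),\qquad [\neg\chi;v,v']=[\chi;v',v],\\
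[\chi\wedge\chi';v,v']=[\chi;[\chi';v,v'],v'].
\end{gather*}
For proper $D$, the term $[\chi;v,v']$ has the value $v$ if $\chi$ holds, and $v'$ otherwise. So $\forall\bar x\,\psi$ is then equivalent to the identity $[\psi;v,v']\approx v$, where $v,v'$ are new variables.

It remains to make this identity harmless when $D$ is not proper. Take new constants $d_1,\dots,d_4$ and a new symbol $H$ of arity $5$. Write $\delta=\sigma(d_1,d_1,d_3,d_4)$ and $\delta'=\sigma(d_1,d_2,d_3,d_4)$, and put
$$G(v)=H\bigl(\delta,d_3,\delta,d_3,H(d_1,d_2,\delta',d_4,v)\bigr).$$
Let $\Sigma_\Phi$ consist of
$$H(x_1,x_1,x_3,x_4,v)\approx v,\quad H(x_1,x_2,x_3,x_3,v)\approx v,\quad G([\psi;v,v'])\approx G(v).$$
If $D$ is proper, then $\delta=d_3$, and either $d_1=d_2$ or $\delta'=d_4$. The first two identities then make $G$ the identity map, so $D$ extends to a model if and only if it satisfies $\exists\bar F\,\forall\bar x\,\psi$. If $D$ is not proper, choose the $d_i$ so that either $\delta\neq d_3$, or both $d_1\neq d_2$ and $\delta'\neq d_4$. Let $H$ take one fixed value wherever the first two identities do not determine it. Then $G$ is constant, and $\Sigma_\Phi$ holds.
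\end{proof}

Apart from its requirement about folds, the second lemma is well known (see~\cite{McNulty}).

\begin{lemma}\label{binary}
Given positive integers $n_1,\dots,n_k$, one can compute terms $\theta_1,\dots,\theta_k$ in one binary symbol, where $\theta_j$ has exactly $n_j$ variables, with the following property. For any operations $F_1,\dots,F_k$ of these arities on an infinite set $\Omega$, there is a binary operation $f$ under which each $\theta_j$ computes $F_j$, and such that $x\mapsto f(x,y)$ is a fold for every $y$.
\end{lemma}

\begin{proof}
It is enough to treat binary $F_j$. For, after adding a bijection $\Omega^2\to\Omega$ to the list, we can iterate it to get a bijection $P:\Omega^n\to\Omega$, and every $n$-ary operation has the form $F(P(\bar x),P(\bar x))$ with $F$ binary.

Denoting the binary symbol by $A$, define terms
\begin{gather*}
\pi(y)=A(y,y),\qquad \iota_j(y)=\pi(A(\pi^{j+1}(y),y))\quad(0\leq j\leq k),\\
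\theta_j(x,y)=\pi(A(\iota_j(x),\iota_0(y)))\quad(1\leq j\leq k).
\end{gather*}
We first choose the maps that $\pi$ and the $\iota_j$ are to compute. Partition $\Omega$ into sets $\Omega_n$ ($n\in\Z$) of cardinality $|\Omega|$. Let $\pi$ map each $\Omega_n$ onto $\Omega_{n+1}$, with all fibers of cardinality $|\Omega|$, and let the $\iota_j:\Omega\to\Omega_0$ be injections with disjoint images. We need
$$f(y,y)=\pi(y),\quad \pi(f(\pi^{j+1}(y),y))=\iota_j(y),\quad \pi(f(\iota_j(x),\iota_0(y)))=F_j(x,y),$$
where $j\geq0$ in the second condition and $j\geq1$ in the third. No pair of arguments of $f$ is mentioned twice here. For a fixed second argument, the first arguments mentioned lie in the union of $\Omega_0$ and a finite set. One of the corresponding values is prescribed, and each of the others need only lie in a prescribed fiber of $\pi$. So we can choose these values to be distinct, leaving $|\Omega|$ points unused. Now map the remaining $|\Omega|$ first arguments onto the unused points, identifying exactly two of them.
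\end{proof}

\section{Main result}

Combining the last two sections, we can prescribe the spectrum of a single term.

\begin{theorem}\label{main}
From any $\Pi^1_2$ sentence $\Phi$ one can compute
\begin{enumerate}
\item[$(1)$] a term that is universal on a set $\Omega$ with $|\Omega|\geq2$ if and only if $\,\Phi$ holds in $\Omega$;
\item[$(2)$] a term in two variables and one binary symbol that is universal on an infinite set $\Omega$ if and only if $\,\Phi$ holds in $\Omega$.
\end{enumerate}
Consequently, a class of nonzero cardinals is the spectrum of a term if and only if it is a $\Pi^1_2$ class containing $1$, and every finite set of terms is universal in the same cardinalities as some single term.
\end{theorem}

\begin{proof}
Let $\Sigma_\Phi$ and $D$ be as in Lemma~\ref{normal.form}, with symbols distinct from those fixed in Section~\ref{enforce.sect}. Let $k$ be the arity of $D$, and let the variables of $\Sigma_\Phi$ be among $y_1,\dots,y_N$, where $N\geq k$.

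(1) Take $\bar u=(u_1,u_2,u_3)$, so that $A$ has arity $N+4$. Obtain $\Sigma$ from $\Sigma_\Phi$ by reading $D(v_1,\dots,v_k)$ as an abbreviation for
$$A(v_1,\ v_1,v_1,v_1,\ v_1,v_2,\dots,v_k,v_k,\dots,v_k).$$
Let $s=4$ if $\Phi$ holds in a two-element set, and $s=5$ otherwise. This can be decided by a finite search. We claim that $t_\Sigma$ is as required.

If $\Phi$ holds in $\Omega$, then every operation $f$ of arity $N+4$ solves $\Sigma$, by Lemma~\ref{normal.form}. Hence $t_\Sigma$ is universal on $\Omega$, by Proposition~\ref{complete}.

Conversely, let $t_\Sigma$ be universal on $\Omega$, and suppose first that $|\Omega|\geq3$. Definition~\ref{testing}(b) puts no condition on the values of $f$ where $u_1=u_2=u_3$. So, given any interpretation of $D$, there is a testing $f$ that equals $D(y_1,\dots,y_k)$ there. By Proposition~\ref{sound}, $f$ solves $\Sigma$, that is, $D$ extends to a model of $\Sigma_\Phi$. Thus $\Phi$ holds in $\Omega$. Now suppose that $|\Omega|=2$. Since $t_\Sigma$ represents the projection onto $x$, there is an interpretation under which all the $h_j$ are permutations for all $y$. Then $*$ is cancellative, and on two points this makes $x*x$ constant. Hence $s=4$, and again $\Phi$ holds in $\Omega$.

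(2) This time apply Section~\ref{enforce.sect} with $s=5$ and with $\bar z$ consisting of one variable $y$, so that $A$ is binary. Let $\theta_0,\theta_1,\dots,\theta_N$ be the terms in $A$ given by Lemma~\ref{binary} for the arities $k,1,\dots,1$. Obtain $\Sigma$ from $\Sigma_\Phi$ by replacing $D$ with $\theta_0$ and each $y_i$ with $\theta_i(y)$. Then $t_\Sigma$ has only the variables $x$ and $y$.

Let $\Omega$ be infinite. If $\Phi$ holds in $\Omega$, then $t_\Sigma$ is universal, as in (1). Conversely, let $t_\Sigma$ be universal, and take any interpretation of $D$. By Lemma~\ref{binary} there is a testing $f$ under which $\theta_0$ computes $D$ and $(\theta_1,\dots,\theta_N)$ maps $\Omega$ onto $\Omega^N$. By Proposition~\ref{sound}, $f$ solves $\Sigma$. Since every tuple in $\Omega^N$ is attained, $D$ extends to a model of $\Sigma_\Phi$. Thus $\Phi$ holds in $\Omega$.

Apply Lemma~\ref{binary} once more, to the arities of all the symbols in $t_\Sigma$, and replace each symbol by the corresponding term in one new binary symbol. The resulting term represents exactly the same operations on $\Omega$ as $t_\Sigma$ does. This proves (2).

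For the last assertion, note that universality of a term, or of a finite set of terms, is by its definition a $\Pi^1_2$ property of $\Omega$, and that it holds when $|\Omega|=1$.
\end{proof}

\begin{corollary}
Among terms in two variables and one binary symbol, those that are universal on $\N$ form a complete $\Pi^1_2$ set, in the sense of the analytical hierarchy. It is undecidable whether such a term is universal on all infinite sets. It is also undecidable whether an arbitrary term is universal on all nonempty finite sets.
\end{corollary}

\begin{proof}
Universality on $\N$ is plainly a $\Pi^1_2$ condition. Given a statement $\forall X\,\exists Y\,\varphi$ about subsets of $\N$, with $\varphi$ arithmetical, let $\Phi$ say the following. For every interpretation of the language of arithmetic and every set $X$ there is a set $Y$ such that either an axiom of Robinson arithmetic fails, or $Y$ is a proper subset containing zero and closed under successor, or $\varphi$ holds. This $\Pi^1_2$ sentence is true in all uncountable sets, and it is true in a countably infinite set exactly when the given statement is true. So the first two claims follow from Theorem~\ref{main}(2). The third follows by applying Theorem~\ref{main}(1) to sentences $\forall\bar R\,\varphi$, since validity of a first-order sentence in all finite structures is undecidable, by Trakhtenbrot's theorem.
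\end{proof}

\begin{corollary}
For each of the conditions $|\Omega|=\aleph_0$, $\,|\Omega|>\aleph_0$, and $|\Omega|>2^{\aleph_0}$, there is a term in two variables and one binary symbol that is universal on an infinite set $\Omega$ precisely when the condition holds. In particular, there is such a term whose universality on a set of cardinality $\aleph_2$ is equivalent to the continuum hypothesis.
\end{corollary}

\begin{proof}
On infinite sets the three conditions are expressed by the following $\Pi^1_2$ sentences. First, for all $X$ and $g$ there is an $h$ such that, if $g$ maps $X$ injectively onto a proper subset of $X$, then $h$ maps $X$ onto $\Omega$. Second, for all $g$ and $\alpha$ there is a proper subset of $\Omega$ that contains $\alpha$ and is closed under $g$. Third, for all $g$, $\alpha$, and binary $R$ there are points $x\neq x'$ and a set $Y$, containing $\alpha$ and closed under $g$, such that $R(x,y)\leftrightarrow R(x',y)$ for all $y\in Y$.
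\end{proof}

\end{document}
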